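# Avoiding or compressing a single state can take Ω(n^{3/2}) letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct binary, strongly connected, synchronizing automata with n states in which avoiding a given state requires Ω(n^{3/2}) letters. We construct others in which merging a given state with any other state requires Ω(n^{3/2}) letters. Both lengths were conjectured to be O(n), and the best lower bounds for infinite families were 2n − 3 and 4n/3 respectively. We also construct ternary automata on which every run of the greedy compression algorithm returns a reset word of length Ω(n^{5/2}).

## 1. Introduction

Automata are finite, complete and deterministic. The state set is Q, n = |Q|, and words act on the right. A word w *compresses* S ⊆ Q if |Sw| < |S|, and *avoids* S if Qw ∩ S = ∅. It is a *reset word* if |Qw| = 1. An automaton is *synchronizing* if it has a reset word, or equivalently if every pair of states can be merged. For a state q, put

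- av(q) = min{ |w| : q ∉ Qw },
- cwa(q) = min{ |w| : qw = pw for some p ≠ q }.

These are the *avoiding threshold* and the *compress-with-another threshold* of q. Both are finite in a strongly connected synchronizing automaton with n ≥ 2.

### Previous results

The following two problems come directly after the Černý conjecture in Szykuła's 2026 survey of open problems [10].

**Avoiding.** Kisielewicz, Kowalski and Szykuła [6] conjectured that av(q) ≤ 2n − 2. Ferens, Szykuła and Vorel [4, Conjecture 15] conjectured that in a synchronizing automaton every avoidable set of r states can be avoided with O(rn) letters. The best lower bound for an infinite family was 2n − 3 [4], and two sporadic automata attain 2n − 2. The best upper bound is (n − 1)(n − 2) + 2 [9, 10]. A linear upper bound would have improved Shitov's bound of about 0.1654n³ on shortest reset words [8] to 7n³/48 + O(n²); see [10].

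**Compressing a state with another.** Szykuła [10, Conjecture 6] conjectured that cwa(q) = O(n) in strongly connected synchronizing automata. The best lower bound was 4n/3. It is attained by a family of Dżyga [2], as proved by Wang and Dong [12] and independently by others cited there; see also [14]. Counting pairs gives the upper bound n(n − 1)/2.

We also consider an algorithmic question.

**Greedy compression.** The greedy algorithm [3] starts from S = Q and repeatedly applies a shortest word compressing the current set, until one state remains. Its output has length at most (n³ − n)/6 by the Pin–Frankl bound [5, 7]. Determining its worst case is Problem 2 of [6]. The largest previous lower bound I know of has order n² log n and comes from the Černý automata (see [11]).

### New results

**Theorem 1.** For all k ≥ 2 and s ≥ 1 there is a binary, strongly connected, synchronizing automaton with 6k² + 6k + s states, of which s states satisfy

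av(q) ≥ 2k²(k + 1) + 2.

**Theorem 2.** For all k ≥ 2 and s ≥ 1 there is a binary, strongly connected, synchronizing automaton with 6k² + 1 + s states, of which s states satisfy

cwa(q) > 2k³.

**Theorem 3.** For all sufficiently large n there is a ternary, strongly connected, synchronizing n-state automaton on which the greedy algorithm outputs Ω(n^{5/2}) letters, however it breaks ties.

Taking k = ⌊√(n/6)⌋ − 1 in Theorems 1 and 2 gives the lower bound (1/√54 − o(1))n^{3/2} for all large n. Hence **the three conjectures above are false**.

- For k = 6 and s = 1, Theorem 1 gives n = 253 and av(q) ≥ 506 > 2n − 2.
- The O(rn) conjecture fails for every r = o(√n), since avoiding a set requires avoiding each of its elements.
- For fixed ε > 0, taking k = ⌊√(εn/6)⌋ − 1 makes all but εn states have threshold Ω(n^{3/2}), in either theorem.

Section 6 also disproves a conjecture of Wang and Dong [13] on avoid-or-compress words.

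### The idea

Our first construction resembles a device of Berlinkov, Ferens and Szykuła [1, Section 4.1]. To show that extending a set with a small complement is PSPACE-hard, they add a letter under which the preimage of one state contains a prescribed set. A question about very few states then inherits the difficulty of a question about that set. Their paper concerns computational complexity and mentions the 2n − 2 conjecture only as motivation. Their construction uses a sink and is not strongly connected.

Our aim is to prove lower bounds on length. A letter collapses a window of k consecutive states on a ring of length Θ(k²) into one state. Avoiding that state then requires a gap of length k in the image on the ring.

The difficulty is that the collapse itself creates such a gap. We therefore let the same letter cover the gap by stretching the contents of the ring by a factor 1 + 1/k. A second copy of the ring ensures that each trajectory is displaced at most once per revolution. Gaps then grow by only one position per revolution, which gives Ω(k³) letters. Theorem 2 uses the dual mechanism, with contraction in place of stretching.

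## 2. Tokens and time

Both constructions have a *ring* consisting of states F₀, …, F_{N−1} and U₀, …, U_{N−1}. The letter a acts on the ring by

F_i → F_{i+1} and U_i → U_{i+1} for i < N − 1,  F_{N−1} → F₀,  U_{N−1} → F₀.

Both also have *timer* states T_i and *storage* states q₁, …, q_s. The letter a fixes every storage state.

A *token* is the trajectory of an initial state under a given input. *Time* is the number of letters a read so far, so other letters take no time. A token *arrives at time τ* if the τ-th letter a moves it to F₀. Any other letter read at time τ comes after the arrivals at time τ.

Each construction has one letter that displaces tokens on the ring: b in Section 3 and c in Section 4. For a fixed input and any integer τ, define the *wait*

j(τ) = min{ β − τ : β ≥ τ and the displacing letter is read at time β },

with min ∅ = ∞. We will use the following immediate property:

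**(W)** If 0 ≤ δ ≤ j(σ) < ∞, then j(σ + δ) = j(σ) − δ.

## 3. Proof of Theorem 1

Put m = 2k² and N = m + 2k. The automaton 𝒜(k, s) consists of the ring, the timer T₀, …, T_{N−1}, and the storage. It has 3N + s = 6k² + 6k + s states.

On the timer, a acts by T_i → T_{i+1} for i < N − 1 and T_{N−1} → F₀. The second letter b acts as follows.

| State | Image under b |
|---|---|
| F_i, 0 ≤ i < m | U_{i+⌈i/k⌉} |
| F_i, m ≤ i < m + k (the *window*) | q₁ |
| F_i, m + k ≤ i < N | U_i |
| U_i | U_i |
| T_i | q₁ |
| q_i, i < s | q_{i+1} |
| q_s | T₀ |

The first row is well defined because i + ⌈i/k⌉ ≤ m − 1 + 2k = N − 1.

**Lemma 4.** 𝒜(k, s) is strongly connected and synchronizing.

*Proof.* Ring and timer states reach F₀ by powers of a, and storage states reach T₀ by powers of b. Conversely, F₀ reaches every F_i. It therefore reaches U₀ = F₀b and q₁ = F_m b, and through these all remaining states.

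The word a^N maps each of F_i, U_i, T_i to F_i. Put e = ba^N. Then e fixes F₀, and e^s maps the whole storage to F₀. So a storage state can be merged with any F_i: move F_i to F₀ by a power of a, and apply e^s.

Given any pair, move one token to F₀ and apply a^N. The other token is now in the storage or at some F_i. The first case has just been handled. In the second, apply a^m e. The first token goes to q₁. The second goes either to q₁ or to some F_{i′}, and in both cases we are done. ∎

### Gaps grow slowly

Fix any infinite input containing infinitely many a's, and place a token on every state. Call an integer τ *lost* if m ≤ j(τ) < m + k. For every other integer τ, define

g(τ) = ⌈j(τ)/k⌉ if j(τ) < m,  g(τ) = 0 if j(τ) ≥ m + k,

and put ρ(τ) = τ + N − g(τ). Since 0 ≤ g(τ) ≤ 2k,

τ + m ≤ ρ(τ) ≤ τ + N.  (1)

A token that arrives at a time τ that is not lost arrives again at time ρ(τ). Indeed, if j(τ) ≥ N, it completes a revolution before the next b. Otherwise the next b moves it from F_{j(τ)} to U_{j(τ)+g(τ)}, and further b's do not move it before it reaches F₀.

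**Lemma 5.** Suppose σ is not lost and 1 ≤ δ ≤ k − 1.

1. If σ + δ is not lost, then ρ(σ + δ) ≤ ρ(σ) + δ + 1.
2. If σ + δ is lost, then there is τ > σ that is not lost and satisfies ρ(τ) ≤ ρ(σ).

*Proof.* Suppose first that g(σ) ≥ 2. Then k < j(σ) < m, so j(σ + δ) = j(σ) − δ by (W). Hence σ + δ is not lost, and g(σ + δ) ≥ g(σ) − 1. This proves part 1, and part 2 does not arise.

Now suppose g(σ) ≤ 1, so that ρ(σ) ≥ σ + N − 1. Part 1 follows from (1). For part 2, put

τ = σ + δ + j(σ + δ) − m + 1.

Since σ + δ is lost, σ + δ < τ ≤ σ + δ + k ≤ σ + 2k − 1. By (W), j(τ) = m − 1. So τ is not lost and g(τ) = ⌈(2k² − 1)/k⌉ = 2k. Therefore

ρ(τ) = τ + N − 2k ≤ σ + N − 1 ≤ ρ(σ). ∎

**Lemma 6.** For 1 ≤ ℓ ≤ k, every set of ℓ consecutive integers in [1, ℓm] contains an arrival time.

*Proof.* The token starting at U_i arrives at time N − i. Thus 1, …, N are all arrival times, which settles ℓ = 1.

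Assume the statement for some ℓ ≤ k − 1, and let [x, x + ℓ] ⊆ [1, (ℓ + 1)m]. We may assume x > N. Let σ be the largest integer that is not lost and has ρ(σ) < x. It exists by (1), because all sufficiently negative integers are not lost.

By Lemma 5(2) and the maximality of σ, none of σ + 1, …, σ + ℓ is lost. By maximality and Lemma 5(1),

x ≤ ρ(σ + δ) ≤ ρ(σ) + δ + 1 ≤ x + ℓ  for 1 ≤ δ ≤ ℓ.

Now (1) gives 1 ≤ x − N ≤ σ + δ ≤ x + ℓ − m ≤ ℓm. By the induction hypothesis, some σ + δ is an arrival time. Then ρ(σ + δ) is an arrival time in [x, x + ℓ]. ∎

### The lower bound

Let w be a shortest word that avoids at least one storage state. The image of Q under each proper prefix of w contains the whole storage. Since a fixes the storage, w = ub for some word u. Since q_i b = q_{i+1} for i < s, the avoided state is q₁. Therefore Qu contains no timer state and no window state.

The word u ends with a^N. Otherwise u = a^i or u = vba^i with i < N. In the first case T₀u = T_i. In the second, q_s ∈ Qv and q_s ba^i = T_i. Both cases put a timer state in Qu.

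Let t ≥ N be the number of a's in u, and consider the input uaaa⋯. No b is read after time t − N. So a token arriving at a time

τ ∈ I = [t − m − k + 1, t − m]

is at the window state F_{t−τ} at the end of u. Hence I consists of k consecutive positive integers and contains no arrival time. Lemma 6 forces t − m > km. Thus

|w| ≥ t + 1 ≥ (k + 1)m + 2 = 2k²(k + 1) + 2.

Together with Lemma 4, this proves Theorem 1. ∎

## 4. Proof of Theorem 2

From now on N = 2k². Put ψ(i) = i − ⌈i/k⌉. On the nonnegative integers ψ is nondecreasing, with ψ(0) = 0, ψ(i) < i for i ≥ 1, and ψ(N) = N − 2k.

We first define a ternary automaton 𝒞(k, s) with letters a, c, d. It consists of the ring, the timer T₀, …, T_N, and the storage. It has 3N + 1 + s = 6k² + 1 + s states.

On the timer, a acts by T_i → T_{min(i+1,N)}. The letter d acts as the cycle q₁ → q₂ → ⋯ → q_s → q₁ and fixes all other states. The letter c acts as follows.

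| State | Image under c |
|---|---|
| F_i, i ≤ N − 2 | U_{ψ(i)} |
| F_{N−1} | q₁ |
| U_i | U_i |
| T_i, i < N | q₁ |
| T_N | U_{N−k} |
| q₁ | T₀ |
| q_i, i ≥ 2 | q_i |

The binary automaton ℬ(k, s) has the same states and the letters a and b, where b acts as the word dc. In particular, q_i b = q_{i+1} for i < s, and q_s b = T₀.

**Lemma 7.** ℬ(k, s) and 𝒞(k, s) are strongly connected and synchronizing.

*Proof.* It suffices to treat ℬ. The closed walk

F₀ → ⋯ → F_{N−1} → q₁ → ⋯ → q_s → T₀ → ⋯ → T_N → U_{N−k} → ⋯ → U_{N−1} → F₀

and the closed walk F₀ → U₀ → ⋯ → U_{N−1} → F₀ together cover all states.

The word e = ba^N maps U_i to F_i, maps T_i to q₁ for i < N, and acts by

F_{N−1} → q₁ → ⋯ → q_s → T_N → F_{N−k}.

It maps F_i to F_{ψ(i)} for i ≤ N − 2. Since N − k ≤ N − 2, a power of e maps every state to F₀. ∎

**Proposition 8.** In 𝒞(k, s), let q be a storage state and let p ≠ q. Every word w with qw = pw contains more than 2k³ letters a.

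Replacing b by dc preserves the number of a's, so Theorem 2 follows from Lemma 7 and Proposition 8.

*Proof.* The letters a and d permute the storage and map no other state into it. So w contains c. By deleting the prefix before the first c and replacing p and q by their images, we may assume that w begins with c.

Read wa^N, and let x and y be the tokens starting at q and p. A token in the storage or at T₀ must cross the whole timer and then travel from U_{N−k} before it can arrive. This takes at least N + k units of time. In particular,

every arrival of x occurs at time at least N + k.  (2)

The image of c contains no F_i, and its only timer state is T₀. This gives the following observation.

**(O)** At any moment after the first c, let h be the number of a's read since the latest c. Then F_i can be occupied only if i < h, and U_i only if i ≥ h. The only timer state that can be occupied is T_{min(h,N)}.

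**Step 1: the tokens first meet at F₀ or at some U_i.**

The only other states with two preimages under a single letter are T_N, under a, and q₁, under c. The first c does not send x to q₁. After it, (O) allows only one occupied timer state at a time. It also allows F_{N−1} to be occupied only when T₀, …, T_{N−1} are empty. So neither T_N nor q₁ is the place of the first meeting.

Tokens at U_i reach F₀ within N units of time and cannot leave the ring before doing so. Hence x and y have a common arrival. Let t₀ be the time of the first one, and let |w|_a be the number of a's in w. Then

t₀ ≤ |w|_a + N.  (3)

Before this arrival, the tokens never occupy the same state outside the ring.

**Step 2: the three kinds of arrival.**

The only transition into the ring is T_N → U_{N−k}. So each arrival of a token is of one of the following kinds.

- *Initial.* The token has been on the ring from the start, and this is its first arrival. Since w begins with c, it occurs at time at most N.
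- *Inserted.* It is the token's first arrival after a letter c, read at some time β, moved it from T_N to U_{N−k}. It occurs at time β + k.
- *A return.* The token has stayed on the ring since its previous arrival, at some time σ.

For a return we have j(σ) ≠ N − 1, where j now refers to the letter c. The return occurs at time

ρ(σ) = σ + N + g(σ),

where we now put g(σ) = ⌈j(σ)/k⌉ if j(σ) ≤ N − 2, and g(σ) = 0 if j(σ) ≥ N.

We claim that whenever ρ(σ) and ρ(τ) are defined,

|ρ(τ) − ρ(σ)| ≥ min(|τ − σ|, k) − 1.  (4)

We may assume δ = τ − σ > 0. Then g(σ) ≤ g(τ) + ⌈δ/k⌉. This is immediate if j(σ) ≥ N or j(σ) < δ. Otherwise it follows from (W) and the subadditivity of the ceiling function. Hence

ρ(τ) − ρ(σ) ≥ ψ(δ) ≥ ψ(min(δ, k)) = min(δ, k) − 1.

**Step 3: if x and y arrive at times σ, τ ≤ t₀ with |σ − τ| < k, then both arrivals are returns.**

By (2), both times exceed N, so neither arrival is initial. Suppose one of them is inserted, by a letter c read at time β. Then β + k > N, so β > 0 and this is not the first c.

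Just before this c, the state T_N is occupied. By (O), all the U_i and all other timer states are empty. The other token is not at T_N by Step 1, because β < t₀.

So just after this c, the other token is in the storage, at T₀, or at some U_i with i ≤ ψ(N) = N − 2k. In each case its next arrival occurs at time at least β + 2k. Its earlier arrivals occurred at time at most β. All its arrivals are therefore at distance at least k from β + k, a contradiction.

**Step 4: tracing back k revolutions.**

Put σ₀ = τ₀ = t₀. Suppose that 0 ≤ r ≤ k − 1 and that x and y arrive at times σ_r, τ_r ≤ t₀ with |σ_r − τ_r| ≤ r. By Step 3, both arrivals are returns. So the previous arrival times σ_{r+1} and τ_{r+1} satisfy

σ_r = ρ(σ_{r+1}) ≥ σ_{r+1} + N,  τ_r = ρ(τ_{r+1}).

By (4), min(|σ_{r+1} − τ_{r+1}|, k) ≤ r + 1. If r + 1 < k, this gives |σ_{r+1} − τ_{r+1}| ≤ r + 1, and we can continue.

We obtain arrival times σ₀, …, σ_k of x with t₀ ≥ σ_k + kN. By (2) and (3),

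|w|_a ≥ t₀ − N ≥ kN + k > 2k³. ∎

## 5. Proof of Theorem 3

We work in 𝒞(k, s), where n = 3N + 1 + s. The plan is to show that a greedy step can empty only boundedly many of the states q₂, …, q_s, and that any step emptying one of them is long.

**Lemma 9.** Let 0 ≤ i < N. Every pair of states can be either merged or mapped onto {T₀, U_i} by a word of length at most 2n + 4.

*Proof.* Move one token to q₁ using at most n letters. If the tokens have merged, stop. Otherwise proceed as follows.

1. If both tokens are in the storage, apply c. Now exactly one token is in the storage.
2. If the other token is in the timer, apply a^N cc. This word moves it to the ring and fixes every storage state.
3. Use at most s letters d and at most N letters a to reach {q₁, F₀}.
4. Apply ca^i cc, which acts by {q₁, F₀} → {T₀, U₀} → {T_i, U_i} → {q₁, U_i} → {T₀, U_i}.

The total length is at most n + 1 + (N + 2) + (s + N) + (N + 2) = 2n + 4. ∎

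Put D = {q₂, …, q_s}.

**Lemma 10.** Let v be a shortest word compressing a set S, and suppose |Sv ∩ D| < |S ∩ D|. Then |v| > 2k³, and

|S ∩ D| − |Sv ∩ D| ≤ 2 + (2n + 4)/N.

*Proof.* The letters a and c fix D pointwise, so v contains d. Choose a pair in S that v merges. Then v is a shortest word merging this pair, and its two tokens are distinct after every proper prefix of v. Each d in v is read while one of these tokens is in the storage, since otherwise that d could be deleted.

Write v = v₁v₂, where v₁ is the longest proper prefix after which one of the two tokens is in the storage. By Proposition 8, |v₂| > 2k³.

After the first letter of v₂, neither token is in the storage. So that letter is c, and the pair is then {T₀, U_i} for some i. By the choice of v₁, the word v₂ contains no d. By Lemma 9 and the minimality of v, we have |v₁| ≤ 2n + 4.

Now follow all tokens starting in S ∩ D. They remain distinct during v₁, because v₁ does not compress S. To reach the ring, such a token must occupy the timer between two consecutive c's that are separated by at least N letters a. Each such stretch serves only one token. So at most |v₁|/N of these tokens reach the ring during v₁.

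At the end of v₁, at most one of these tokens is in the timer, since it must have entered at the latest c. At most one is at q₁. All the remaining ones are in D, and v₂ fixes them. ∎

To finish, take k = ⌊√(n/12)⌋ and s = n − 1 − 6k². Then N = (1/6 + o(1))n and s = (1/2 + o(1))n.

During any greedy run, |S ∩ D| falls from s − 1 to at most 1. By Lemma 10, each step that lowers it does so by at most 14 + o(1) and uses more than 2k³ letters. The output therefore has length at least

2k³(s − 2)/(14 + o(1)) = Ω(n^{5/2}). ∎

## 6. Compressing large subsets

By the Pin–Frankl bound, a compressible set missing r states can be compressed with at most (r + 1)(r + 2)/2 letters. In ℬ(k, s) with s ≥ 2, the storage misses r = 6k² + 1 states and needs Ω(r^{3/2}) letters, however large s is.

Wang and Dong [13] conjectured a "linear defect formula" for strongly connected synchronizing automata. Its upper bound asserts the following. Suppose that S is the image of Q under some word, that S misses r ≥ 4 states, and that ∅ ≠ A ⊊ S. Then some word w of length at most 3r − 1 compresses S or satisfies A ⊄ Sw. They proved this for r = 4 and r = 5.

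**Corollary 11.** This conjecture is false. Over three letters, the shortest such word can have length Ω(r^{3/2}).

*Proof.* Take 𝒞(k, s) with s = 2k³. Let S be the storage and A = {q_s}.

The letters a and c fix q₂, …, q_s and act on the remaining states as ℬ(k, 1). By Lemma 7, some word over {a, c} maps all these remaining states to q₁. So S is an image of Q, and it misses r = 6k² + 1 states.

By Proposition 8, compressing S takes more than 2k³ letters. By induction on t, the image of S under any word of length t < s contains q_{t+1}, …, q_s. So A ⊄ Sw requires |w| ≥ s = 2k³. Finally, 2k³ > 18k² + 2 = 3r − 1 for k ≥ 10. ∎

## 7. What remains open

For strongly connected synchronizing automata, the largest possible values of av and cwa now lie between Ω(n^{3/2}) and O(n²). The worst case of greedy compression lies between Ω(n^{5/2}) and O(n³). I have not determined the exact orders.

The results do not decide the Černý conjecture. They do show that no linear bound on avoiding words is available for attacking it, and that no analysis of greedy compression can give a general bound of o(n^{5/2}).

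## References

1. M. V. Berlinkov, R. Ferens, M. Szykuła. *Preimage problems for deterministic finite automata.* arXiv:1704.08233.
2. M. Dżyga. *Synchronizing automata with extremal properties.* Master's thesis, University of Wrocław, 2018.
3. D. Eppstein. *Reset sequences for monotonic automata.* SIAM J. Comput. 19 (1990), 500–510.
4. R. Ferens, M. Szykuła, V. Vorel. *Lower bounds on avoiding thresholds.* MFCS 2021, LIPIcs 202, 46:1–46:14.
5. P. Frankl. *An extremal problem for two families of sets.* European J. Combin. 3 (1982), 125–127.
6. A. Kisielewicz, J. Kowalski, M. Szykuła. *Experiments with synchronizing automata.* CIAA 2016, LNCS 9705, 176–188. arXiv:1607.04025.
7. J.-É. Pin. *On two combinatorial problems arising from automata theory.* Ann. Discrete Math. 17 (1983), 535–548.
8. Y. Shitov. *An improvement to a recent upper bound for synchronizing words of finite automata.* J. Autom. Lang. Comb. 24 (2019), 367–373.
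9. M. Szykuła. *Improving the upper bound on the length of the shortest reset words.* STACS 2018, LIPIcs 96, 56:1–56:13. arXiv:1702.05455.
10. M. Szykuła. *Synchronizing automata: open problems.* EPTCS 451 (2026), 33–47. arXiv:2608.24245.
11. M. V. Volkov. *Synchronization of finite automata.* Russian Math. Surveys 77 (2022), 819–891.
12. Q. Wang, D. Dong. *An exact compress-with-another threshold in a binary automaton family.* arXiv:2610.07044.
13. Q. Wang, D. Dong. *Avoid-or-compress words for reachable images missing four or five states.* arXiv:2610.39833.
14. E. Zhang. *The triple rendezvous time of a synchronizing automaton can be ⌊4n/3⌋.* arXiv:2609.19173.
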